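\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\minp}{\operatorname{min}^{+}}
\newcommand{\maxp}{\operatorname{max}^{+}}

\begin{document}

\title{Combinatorics of nondeterministic excursions with general steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
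A nondeterministic walk is a sequence of finite sets of integers. It is a nondeterministic excursion if one can pick a step in each set so as to stay nonnegative and end at zero. We prove that, for every finite family of sets, nondeterministic excursions have an algebraic generating function, as conjectured by de Panafieu and Wallner. We also answer their question on ambiguity: nondeterministic excursions and bridges always admit unambiguous context-free grammars. The series of nondeterministic meanders, refined by both extreme reachable points, is algebraic too, and is rational in the roots of explicit kernels. Finally, we determine the asymptotic probability of being a nondeterministic excursion for arbitrary step distributions, extending results known for Dyck and Motzkin steps.

The proofs cut each walk at a canonical time, where a bounded amount of information decides whether the two parts can be joined.

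\medskip
\noindent\textbf{Keywords.} Lattice paths, nondeterminism, algebraic generating functions, unambiguous grammars, kernel method.
\end{abstract}

\section{Introduction}

Directed lattice paths are well understood: for any finite step set, bridges, meanders and excursions have algebraic generating functions and universal asymptotics~\cite{BF02}. To model the encapsulation of protocols in networks, de Panafieu, Lamali and Wallner~\cite{PLW19} introduced a variant in which each step is a set of possible moves. They treated bridges for arbitrary sets, and excursions for sets of Dyck or Motzkin steps. This paper treats excursions for arbitrary sets.

\subsection{Definitions}

\paragraph{Classical walks.}
A \emph{walk} is a sequence $(v_1,\dots,v_n)$ of integers. Unless stated otherwise it starts at $0$, so that its \emph{height} at time $j$ is $v_1+\dots+v_j$. It is a \emph{bridge} if its last height is $0$, a \emph{meander} if no height is negative, and an \emph{excursion} if it is both. We write $[i,j]$ for an interval of integers, which is empty when $j<i$. Sums and differences of sets are taken elementwise.

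\paragraph{Nondeterministic walks.}
The vocabulary below comes from~\cite{PLW19}.

\begin{definition}[N-walks]
An \emph{N-step} is a finite nonempty subset of $\Z$. Fix a finite nonempty set $S$ of N-steps. An \emph{N-walk} is a word $w=s_1\cdots s_n$ on the alphabet $S$, and $|w|=n$ is its length. A walk $(v_1,\dots,v_n)$ is \emph{compatible} with $w$ if $v_i\in s_i$ for all $i$. We call $w$ an \emph{N-bridge}, an \emph{N-meander} or an \emph{N-excursion} if some compatible walk is a bridge, a meander or an excursion, respectively.
\end{definition}

\begin{definition}[Reachable points]
The \emph{reachable points} of an N-meander $w$ are the last heights of its compatible meanders. The smallest is $\minp(w)$ and the largest is $\maxp(w)$.
\end{definition}

Throughout, $U$ is the union of the N-steps. We fix integers $L,W\geq1$ such that $U\subset[-L,L]$ and $\max s-\min s\leq W$ for all $s\in S$.

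\paragraph{Weights.}
Each N-step $s$ has a weight $p_s$ in a field of characteristic zero; the weights may be indeterminates. The weight $p(w)$ of a word is the product of the weights of its letters. The generating functions of N-meanders and N-excursions are
\[
M^+(x,y;t)=\sum_{\text{N-meanders }w}p(w)\,x^{\minp(w)}y^{\maxp(w)}t^{|w|},
\qquad
E(t)=M^+(0,1;t)=\sum_{n\geq0}e_nt^n.
\]

\subsection{Main results}

Our main result is Theorem~\ref{th:main}. It states that, for every finite N-step set,
\begin{itemize}
\item N-excursions and N-bridges are generated by unambiguous context-free grammars;
\item $E(t)$ and $M^+(x,y;t)$ are algebraic for all weights, and are rational in the roots of an explicit finite list of kernels.
\end{itemize}

Theorem~\ref{th:asymptotics} gives the asymptotic probability $e_n$ that a random N-walk is an N-excursion. The regime depends only on the signs of the two drifts
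\[
\delta^-=\sum_{s\in S}p_s\min s,\qquad \delta^+=\sum_{s\in S}p_s\max s,
\]
as shown in Table~\ref{tab:regimes}. When $\delta^-<0<\delta^+$, the limit is the product of an arithmetic factor and two survival probabilities of classical walks. This explains why the limits $1/4$ and $9/16$ found in~\cite{PLW19} for Dyck and Motzkin N-steps are squares. When the N-steps are arithmetic progressions with a common difference, we also obtain a closed form for $E(t)$ (Theorem~\ref{th:product}).

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|}
\hline
Drifts & Probability of being an N-excursion\\
\hline
$\delta^-<0<\delta^+$ & $\frac dg\,\nu^-\nu^++\bigO(\theta^n)$\\
$\delta^-<0=\delta^+$ & $\sim\frac dg\,\nu^-\kappa\,(\pi n)^{-1/2}$\\
$\delta^-<\delta^+<0$ & $\sim C_{n\bmod r}\,\rho^n n^{-3/2}$\\
\hline
\end{tabular}
\caption{The asymptotic regimes, for lengths $n$ divisible by the period of $U$. The constants are defined in Section~\ref{sec:asymptotics}. The cases with $\delta^-\geq0$ follow by symmetry.}
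\label{tab:regimes}
\end{table}

\subsection{Motivation and related work}

\paragraph{Networks.}
An N-step lists the changes that a node may make to the number of protocol layers around a packet. A route can deliver the packet in its original form exactly when its N-steps form an N-excursion~\cite{PLW19}. General N-steps allow a node to add or remove several layers at once.

\paragraph{Nondeterministic walks.}
The paper~\cite{PLW19} proves that N-bridges are algebraic for every N-step set, and that N-meanders and N-excursions are algebraic for Dyck and Motzkin N-steps. It also gives the asymptotics of weighted Dyck and unweighted Motzkin N-excursions. The closest work to ours is its long version by de Panafieu and Wallner~\cite{PW23}. For general N-steps, they prove algebraicity for N-bridges counted by length and both extreme points, for N-meanders counted by length and maximum reachable point, and for some subclasses of N-excursions. They conjecture that $E(t)$ is always algebraic. They also observe that N-bridges and N-excursions are context-free, and ask for which N-step sets these languages are unambiguous. To our knowledge, both problems were open.

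From these two papers we borrow the idea of recording the shape of the reachable set near its extremes, and the triangular systems to which it leads. They follow the minimum and the maximum together, which requires two catalytic variables. The new point here is that one counter suffices, if it follows the largest steps up to a canonical time and the smallest steps afterwards.

\paragraph{Lattice paths and random walks.}
Walks with one counter and finitely many states can be handled by first-return grammars~\cite{Du00} and by the kernel method~\cite{BF02,ABBG20}; see also~\cite{BD26}. We include the short arguments that we need. Our asymptotic analysis uses classical fluctuation theory~\cite{Fe71} and a Banach algebra argument in the style of Chover, Ney and Wainger~\cite{CNW73}.

\section{Gapless N-walks}\label{sec:gapless}

We begin with two bounds on compatible walks. They hold for all N-steps, and they characterize N-excursions when the N-steps have no gaps.

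\subsection{The two ceilings}

Given an N-walk $w=s_1\cdots s_n$ and a target height $m\geq0$, define for $0\leq j\leq n$ the \emph{forward ceiling}, the \emph{backward ceiling} and their difference by
\[
F_j=\sum_{i\leq j}\max s_i,\qquad B_j=m-\sum_{i>j}\min s_i,\qquad \Delta_j=F_j-B_j.
\]
When $\Delta_0\leq0\leq\Delta_n$, the \emph{crossing time} $c$ is the smallest $j$ with $\Delta_j\geq0$.

\begin{lemma}\label{lem:ceilings}
\leavevmode
\begin{enumerate}
\item[(a)] The N-walk $w$ is an N-meander if and only if all $F_j$ are nonnegative. In that case $\maxp(w)=F_n$.
\item[(b)] A compatible walk ending at $m$ has height at most $\min(F_j,B_j)$ at time $j$. If such a walk exists, then $\Delta_0\leq0\leq\Delta_n$.
\item[(c)] We have $\Delta_j-\Delta_{j-1}=\max s_j-\min s_j\in[0,W]$. If $c$ is defined, then $0\leq\Delta_c<W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The walk with steps $\max s_i$ is compatible and lies above every compatible walk, which gives (a). The steps after time $j$ sum to at least $\sum_{i>j}\min s_i$, which gives the bound $B_j$ in (b). Taking $j=0$ and $j=n$ yields $B_0\geq0$ and $F_n\geq m$. The formula in (c) is immediate. Finally, $\Delta_c=0$ if $c=0$, and $\Delta_{c-1}<0$ otherwise.
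\end{proof}

\subsection{A product formula}

In this subsection $m=0$, and at least one N-step is not a singleton. Let $g\geq1$ be the gcd of all differences between two elements of a same N-step. We call $S$ \emph{gapless} if each $s\in S$ equals $\{\min s,\min s+g,\dots,\max s\}$. The Dyck N-step set $\{\{-1\},\{1\},\{-1,1\}\}$ is gapless, and so are sets of intervals.

We call an N-walk \emph{admissible} if
\[
\text{(i) all $F_j$ are nonnegative,}\qquad
\text{(ii) all $B_j$ are nonnegative,}\qquad
\text{(iii) $g$ divides $F_n$.}
\]
Put $\varphi^+(u)=\sum_sp_su^{\max s}$ and $\varphi^-(u)=\sum_sp_su^{-\min s}$. Let $C^\pm(u;t)$ be the generating function of classical meanders with step polynomial $\varphi^\pm$, where $u$ marks the last height. By~\cite{BF02},
\begin{equation}\label{eq:BF}
C^\pm(u;t)=\frac{\prod_i\bigl(1-u_i^\pm(t)/u\bigr)}{1-t\varphi^\pm(u)},
\end{equation}
where the $u_i^\pm(t)$ are the roots of $1-t\varphi^\pm(u)$ that tend to $0$ with $t$.

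\begin{theorem}\label{th:product}
Every N-excursion is admissible, and the converse holds if $S$ is gapless. Whether or not $S$ is gapless, the generating function of admissible N-walks is
\[
\widehat E(t)=\frac1g\sum_{\omega^g=1}\bigl(1-t\varphi^+(\omega)\bigr)\,C^+(\omega;t)\,C^-(\omega^{-1};t).
\]
\end{theorem}

\begin{proof}
If $v$ is a compatible excursion, then (i) and (ii) follow from Lemma~\ref{lem:ceilings}, and $F_n=\sum_i(\max s_i-v_i)$ is a multiple of $g$.

Conversely, let $S$ be gapless and $w$ admissible. The heights $\min(F_j,B_j)$ form an excursion. Its $j$th step is $\max s_j$ for $j<c$ and $\min s_j$ for $j>c$. If $c\geq1$, its $c$th step is
\[
B_c-F_{c-1}=\max s_c-\Delta_c=\min s_c-\Delta_{c-1}.
\]
This number lies between $\min s_c$ and $\max s_c$. Since $\Delta_c\equiv\Delta_n=F_n\equiv0\pmod g$, it belongs to $s_c$.

We turn to the enumeration. Let $\mathcal P^+$ be the set of words that violate (i) while none of their proper prefixes does. Let $\mathcal P^-$ be the set of words that violate (ii) while none of their proper suffixes does. A word violating (i) has exactly one prefix in $\mathcal P^+$, and a word violating (ii) has exactly one suffix in $\mathcal P^-$.

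Such a prefix and such a suffix never overlap. Indeed, on a nonempty suffix of a word of $\mathcal P^+$ the sum of the maxima is negative, whereas on a nonempty prefix of a word of $\mathcal P^-$ the sum of the minima is positive.

Fix $\omega$ with $\omega^g=1$, and give $s$ the weight $p_s\omega^{\max s}=p_s\omega^{\min s}$. Let $P^\pm_\omega(t)$ be the series of $\mathcal P^\pm$, and let $Z=1/(1-t\varphi^+(\omega))$ be that of all words. The words violating (i), (ii), or both have series $P^+_\omega Z$, $ZP^-_\omega$ and $P^+_\omega ZP^-_\omega$. We apply inclusion-exclusion, and average over $\omega$ to impose (iii):
\begin{equation}\label{eq:inclusion}
\widehat E(t)=\frac1g\sum_{\omega^g=1}\frac{(1-P^+_\omega(t))(1-P^-_\omega(t))}{1-t\varphi^+(\omega)}.
\end{equation}
Finally $(1-P^+_\omega)Z=C^+(\omega;t)$, and reading words backwards gives $Z(1-P^-_\omega)=C^-(\omega^{-1};t)$.
\end{proof}

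\begin{example}[Dyck and Motzkin N-steps]
For unweighted Dyck N-steps, $g=2$ and $\varphi^\pm(u)=2u+1/u$. With $Y=(1-\sqrt{1-8t^2})/(4t)$, the series $E(t)$ is the even part of
\[
\frac{(1-Y)^2}{1-3t}=1+t+4t^2+8t^3+28t^4+\cdots,
\]
in agreement with~\cite{PLW19}. The Motzkin N-step set, which consists of all nonempty subsets of $\{-1,0,1\}$, has $g=1$ and is not gapless. The word $\{-1,0\}\{-1,1\}$ is admissible, and is even an N-bridge, but it is not an N-excursion.
\end{example}

\section{N-excursions with general N-steps}\label{sec:general}

For $S'\subset S$, put $\Phi_{S'}(x,y)=\sum_{s\in S'}p_sx^{\min s}y^{\max s}$.

\begin{theorem}\label{th:main}
Let $S$ be any finite N-step set.
\begin{enumerate}
\item[(a)] The language of N-excursions and the language of N-bridges are generated by unambiguous context-free grammars.
\item[(b)] The series $M^+(x,y;t)$ is algebraic. More precisely, it is a rational function of $x$, $y$, $t$, the weights, and the nonzero roots $u$ of the equations
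\begin{equation}\label{eq:kernels}
1-t\,\Phi_{S'}(u,y)=0,\qquad 1-t\,\Phi_{S'}(1,u)=0\qquad(S'\subset S).
\end{equation}
\item[(c)] The series $E(t)$ is algebraic. It is a rational function of $t$, the weights, and the nonzero roots of~\eqref{eq:kernels} for $y=1$.
\end{enumerate}
\end{theorem}

The proof, given in Section~\ref{sec:proof_main}, encodes N-meanders by the runs of a machine of the following kind.

\begin{definition}[Counter automata]
A \emph{counter automaton} has finitely many \emph{states}, some of which are \emph{initial}. A \emph{configuration} is a pair $(\alpha,h)$ of a state and a height $h\in\N$. The automaton has a set of \emph{final} configurations, and a set of \emph{transitions} $(\alpha,h)\xrightarrow{s}(\beta,h+i)$ between configurations, with $s\in S$. We require the existence of a \emph{threshold} $H\geq1$ such that
\begin{itemize}
\item all transitions satisfy $|i|\leq H$;
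\item for $h\geq H$, neither the presence of the transition $(\alpha,h)\xrightarrow{s}(\beta,h+i)$ nor the finality of $(\alpha,h)$ depends on $h$.
\end{itemize}
A \emph{run} is a path of transitions that starts in an initial state at height $0$. It is \emph{accepting} if its last configuration is final.
\end{definition}

\begin{proposition}\label{prop:automaton}
There is a counter automaton with the following properties.
\begin{enumerate}
\item[(a)] For every N-walk $w$ and $m\geq0$, the number of accepting runs that read $w$ and end at height $m$ is $1$ if $w$ is an N-meander with $\minp(w)=m$, and $0$ otherwise.
\item[(b)] The states can be ordered so that no transition leaving a height $h\geq H$ leads to an earlier state. For each state, either every loop reading an N-step $s$ changes the height by $\max s$, or every such loop changes it by $\min s$.
\end{enumerate}
\end{proposition}

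\subsection{Proof of Proposition~\ref{prop:automaton}}\label{sec:proof_automaton}

Fix $w=s_1\cdots s_n$ and $m\geq0$, and set
\[
k=W^2+2W.
\]
We will show that, at the crossing time, only the heights within distance $k$ of the ceilings matter. We need a classical pigeonhole argument (compare~\cite{La87}).

\begin{lemma}\label{lem:pigeonhole}
Any two sequences of $W$ integers from $[1,W]$ have nonempty subsequences with the same sum.
\end{lemma}

\begin{proof}
Let $0=X_0<\dots<X_W$ and $0=Y_0<\dots<Y_W$ be their partial sums, and assume $X_W\leq Y_W$. For $i\in[0,W]$, let $j(i)$ be the least index with $Y_{j(i)}\geq X_i$. The $W+1$ numbers $Y_{j(i)}-X_i$ lie in $[0,W-1]$, so they agree for some $i<i'$. Then $X_{i'}-X_i=Y_{j(i')}-Y_{j(i)}>0$.
\end{proof}

\begin{lemma}\label{lem:raising}
Assume $\Delta_0\leq0\leq\Delta_n$, and let $m'\in[m-W,m]$. If some compatible meander ends at $m'$, then there is one whose height $x$ at the crossing time satisfies $F_c-x\leq k$.
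\end{lemma}

\begin{proof}
Among the compatible meanders ending at $m'$, choose one, $v$, for which $x$ is maximal. Suppose that $F_c-x>k$. Then
\begin{align*}
\sum_{i\leq c}(\max s_i-v_i)&=F_c-x>W^2,\\
\sum_{i>c}(v_i-\min s_i)&=(F_c-x)-\Delta_c-(m-m')>W^2.
\end{align*}
All terms lie in $[0,W]$, so each sum has at least $W$ nonzero terms. Lemma~\ref{lem:pigeonhole} gives sets $I\subset[1,c]$ and $J\subset[c+1,n]$ and an integer $\sigma>0$ such that
\[
\sum_{i\in I}(\max s_i-v_i)=\sum_{i\in J}(v_i-\min s_i)=\sigma.
\]
Replace $v_i$ by $\max s_i$ for $i\in I$, and by $\min s_i$ for $i\in J$. The difference between the new and the old height increases weakly from $0$ to $\sigma$ until time $c$, and then decreases weakly to $0$. The new walk is therefore a compatible meander ending at $m'$. Its height at time $c$ is $x+\sigma$, a contradiction.
\end{proof}

Let $R_j$ be the set of last heights of the meanders compatible with $s_1\cdots s_j$. Let $Q_j$ be the set of heights $x\geq0$ from which some walk compatible with $s_{j+1}\cdots s_n$ stays nonnegative and ends at $m$. Define $Q'_j$ in the same way, for walks ending in $[0,m-1]$. Then $R_j\subset[0,F_j]$ and $Q_j,Q'_j\subset[0,B_j]$. We keep only the top parts of these sets, which we call \emph{windows}:
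\[
T_j=(F_j-R_j)\cap[0,k],\qquad V_j=(B_j-Q_j)\cap[0,k],\qquad V'_j=(B_j-Q'_j)\cap[0,k].
\]

Write $s^\downarrow=\max s-s$ and $s^\uparrow=s-\min s$. Both are subsets of $\N$ that contain $0$. For a set $X$ and an integer $h$, write $\langle X\rangle_h=X\cap[0,\min(k,h)]$. We have $R_j=(R_{j-1}+s_j)\cap\N$, so $F_j-R_j$ consists of the elements of $(F_{j-1}-R_{j-1})+s_j^\downarrow$ that are at most $F_j$. If a sum of two nonnegative integers is at most $k$, then so are both terms. Hence
\begin{equation}\label{eq:forward}
T_0=\{0\},\qquad T_j=\langle T_{j-1}+s_j^\downarrow\rangle_{F_j}.
\end{equation}
In the same way, the relation $Q_{j-1}=(Q_j-s_j)\cap\N$ and its analogue for $Q'_j$ give
\begin{equation}\label{eq:backward}
\begin{aligned}
V_n&=\{0\},& V_{j-1}&=\langle V_j+s_j^\uparrow\rangle_{B_{j-1}},\\
V'_n&=[1,\min(k,m)],\qquad& V'_{j-1}&=\langle V'_j+s_j^\uparrow\rangle_{B_{j-1}}.
\end{aligned}
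\end{equation}
These recurrences are valid for windows of any size $k\geq0$.

We say that a quadruple $(T,V,V',\Delta)$ \emph{matches} if
\[
T\cap(V+\Delta)\neq\emptyset\qquad\text{and}\qquad T\cap(V'+\Delta)=\emptyset.
\]

\begin{lemma}\label{lem:match}
Assume $\Delta_0\leq0\leq\Delta_n$. Then $w$ is an N-meander with $\minp(w)=m$ if and only if $(T_c,V_c,V'_c,\Delta_c)$ matches.
\end{lemma}

\begin{proof}
Since $\Delta_c\geq0$, the inequality $F_c-x\leq k$ implies $B_c-x\leq k$. Thus
\[
T_c\cap(V_c+\Delta_c)=\{F_c-x\mid x\in R_c\cap Q_c,\ F_c-x\leq k\},
\]
and the same identity holds with $V'_c$ and $Q'_c$. By Lemma~\ref{lem:raising} with $m'=m$, the displayed set is nonempty exactly when $m\in R_n$.

If $T_c\cap(V'_c+\Delta_c)$ is nonempty, then some compatible meander ends below $m$. Conversely, take such a meander, and replace its steps one at a time by the maxima of the corresponding N-steps. It remains a meander. Its last height grows by at most $W$ each time, and reaches $F_n\geq m$. So some compatible meander ends at a point $m'\in[m-W,m-1]$. Lemma~\ref{lem:raising} then shows that $T_c\cap(V'_c+\Delta_c)$ is nonempty.
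\end{proof}

The automaton computes $T_j$ before the crossing time and guesses $(V_j,V'_j)$ from then on. The guesses create no ambiguity, because~\eqref{eq:backward} determines them from the end of the word.

\begin{proof}[Proof of Proposition~\ref{prop:automaton}]
The \emph{forward states} are the subsets $T$ of $[0,k]$. The \emph{backward states} are the pairs $(V,V')$ of subsets of $[0,k]$. There are three kinds of transitions, each present only when both of its heights are nonnegative.
\begin{itemize}
\item \emph{Forward:} $(T,h)\xrightarrow{s}\bigl(\langle T+s^\downarrow\rangle_{h+\max s},\ h+\max s\bigr)$.
\item \emph{Crossing:} $(T,h)\xrightarrow{s}((V,V'),h')$, whenever $h+\min s<h'\leq h+\max s$ and
\[
\bigl(\langle T+s^\downarrow\rangle_{h+\max s},\ V,\ V',\ h+\max s-h'\bigr)\quad\text{matches.}
\]
\item \emph{Backward:} $\bigl((\langle V+s^\uparrow\rangle_h,\langle V'+s^\uparrow\rangle_h),\ h\bigr)\xrightarrow{s}\bigl((V,V'),\ h+\min s\bigr)$.
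\end{itemize}
The initial states are the forward state $\{0\}$ and the backward states $(V,V')$ for which $(\{0\},V,V',0)$ matches. The final configurations are $\bigl((\{0\},[1,\min(k,h)]),h\bigr)$ for $h\geq0$. This is a counter automaton with threshold $H=k+L$.

Consider an accepting run that reads $w$ and ends at height $m$. Let $c'$ be the first time at which it is in a backward state. It stays in backward states afterwards. Its height at time $j$ is therefore $F_j$ for $j<c'$, and $B_j$ for $j\geq c'$. If $c'=0$, then $B_0=0$, so $\Delta_0=0$. If $c'\geq1$, the inequalities in the crossing transition say that $\Delta_{c'-1}<0\leq\Delta_{c'}$. As $\Delta_j$ is nondecreasing, in both cases $\Delta_0\leq0\leq\Delta_n$ and $c'=c$.

By~\eqref{eq:forward}, the state at a time $j<c$ is $T_j$. By~\eqref{eq:backward} and descending induction, the state at a time $j\geq c$ is $(V_j,V'_j)$. So $w$ and $m$ determine the run. Moreover $(T_c,V_c,V'_c,\Delta_c)$ matches, and Lemma~\ref{lem:match} shows that $w$ is an N-meander with $\minp(w)=m$.

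Conversely, let $w$ be an N-meander with $\minp(w)=m$. By Lemma~\ref{lem:ceilings}, all $F_j$ and $B_j$ are nonnegative and $c$ is defined. By Lemma~\ref{lem:match}, the configurations just described form an accepting run. This proves (a).

From a height $h\geq H$, all truncations are to $[0,k]$. Since $s^\downarrow$ and $s^\uparrow$ contain $0$, a forward transition can then only enlarge $T$, and a backward transition can only shrink the two components of the state. List first the forward states by increasing $|T|$, and then the backward states by decreasing $|V|+|V'|$. This order satisfies (b). Loops are forward transitions at forward states, and backward transitions at backward states.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof_main}

The next lemma is a form of the kernel method that keeps track of the field containing the solution. Consider a counter automaton, with weights $p_s$ in a field $\KK$ of characteristic zero. Let $A_h(u)$ be the matrix whose $(\alpha,\beta)$ entry is the sum of $p_su^i$ over all transitions $(\alpha,h)\xrightarrow{s}(\beta,h+i)$, and put $A=A_H$.

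\begin{lemma}\label{lem:kernel}
Let $\FF$ be the field generated over $\KK(t)$ by the nonzero roots $u$ of $\det(\Id-tA(u))$. The generating function of accepting runs, with $t$ marking the length and $u$ the last height, belongs to $\FF(u)$. Its coefficients with respect to $u$ belong to $\FF$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the field of Puiseux series in $t$ over $\overline\KK$. It is algebraically closed, so we may take $\FF\subset\Omega$. We compute in the ring $\mathcal R$ of Puiseux series in $t$ with coefficients in $\overline\KK[u,u^{-1}]$. Let $G(u)$ be the row vector that counts all runs according to their last state. Removing the last transition gives
\begin{equation}\label{eq:functional}
G(u)\,(\Id-tA(u))=\iota+t\sum_{h=0}^{H-1}\bigl([u^h]G\bigr)\,u^h\,(A_h(u)-A(u)),
\end{equation}
where $\iota$ is the indicator vector of the initial states. This equation has only one solution over $\mathcal R$. Indeed, the difference $X$ of two solutions equals $t$ times a vector whose valuation in $t$ is at least that of $X$, so $X=0$.

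The determinant is congruent to $1$ modulo $t$, so it has no root of valuation zero. Hence it factors as $\gamma u^eK_-(u)K_+(u)$, with $\gamma\in\FF\setminus\{0\}$, $e\in\Z$ and
\[
K_-(u)=\prod_i(1-u_i/u),\qquad K_+(u)=\prod_j(1-u/u'_j).
\]
Here the $u_i$ are the nonzero roots of positive valuation and the $u'_j$ are those of negative valuation, with multiplicities. Both products are invertible in $\mathcal R$. The inverse of $K_-$ contains no positive power of $u$, and that of $K_+$ contains no negative power.

Multiply~\eqref{eq:functional} on the right by the adjugate of $\Id-tA(u)$, and divide by $\gamma u^eK_-$. The left side becomes $K_+G$, which contains no negative power of $u$. On the right side the powers of $u$ are bounded above. So $K_+G$ is a vector of polynomials in $\Omega[u]$, say of degree at most $N$.

Now let $Z$ be an unknown vector of polynomials in $\Omega[u]$ of degree at most $N$. The entries of $[u^h](Z/K_+)$ are $\FF$-linear forms in the coefficients of $Z$. Substituting $Z/K_+$ for $G$ in~\eqref{eq:functional} and multiplying by $K_+$ thus gives an equivalent finite linear system, with coefficients and constant terms in $\FF$. This system has exactly one solution over $\Omega$, so that solution lies in $\FF$. Hence the entries of $G$ belong to $\FF(u)\cap\FF[[u]]$.

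The series of accepting runs is the sum of the entries $G_\alpha$ for which $(\alpha,H)$ is final, corrected by finitely many terms $\pm u^h[u^h]G_\beta$ with $h<H$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Generating functions.}
Take the automaton of Proposition~\ref{prop:automaton}, and give $s$ the weight $p_sy^{\max s}$. By Proposition~\ref{prop:automaton}(a) and Lemma~\ref{lem:ceilings}(a), the series of accepting runs is $M^+(u,y;t)$. By Proposition~\ref{prop:automaton}(b), the matrix $\Id-tA(u)$ is triangular, and each diagonal entry has the form $1-t\Phi_{S'}(1,uy)$ or $1-t\Phi_{S'}(u,y)$. Lemma~\ref{lem:kernel} gives (b). The same argument with $y=1$, followed by extraction of the coefficient of $u^0$, gives (c).

\smallskip
\emph{A grammar for N-excursions.}
Write each height as $\lambda H+h_0$ with $0\leq h_0<H$. Call $\lambda$ the \emph{level}, and call the pair formed by the state and $h_0$ the \emph{phase}. A transition changes the level by at most one, and the same transitions are available from all positive levels. For phases $\alpha,\beta$ and $\lambda\in\{0,1\}$, introduce a nonterminal $X^\lambda_{\alpha\beta}$, with the rules
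\[
X^\lambda_{\alpha\alpha}\to\text{empty word},\qquad
X^\lambda_{\alpha\beta}\to s\,X^\lambda_{\gamma\beta},\qquad
X^\lambda_{\alpha\beta}\to s\,X^1_{\gamma\gamma'}\,s'\,X^\lambda_{\gamma''\beta}.
\]
In the second rule, $\alpha\xrightarrow{s}\gamma$ ranges over the transitions that stay at level $\lambda$. In the third, $\alpha\xrightarrow{s}\gamma$ ranges over the transitions that go up from level $\lambda$, and $\gamma'\xrightarrow{s'}\gamma''$ over those that go down from level $1$.

By decomposition at the first return, the derivation trees of $X^\lambda_{\alpha\beta}$ are in bijection with the paths from phase $\alpha$ to phase $\beta$ that start and end at level $\lambda$ and never go below it. Add an axiom that rewrites to $X^0_{\alpha\beta}$ whenever $\alpha$ is initial, $\beta$ is final, and both have height $0$. The derivation trees of a word $w$ then correspond to its accepting runs that end at height $0$. There is one such run if $w$ is an N-excursion, and none otherwise.

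\smallskip
\emph{A grammar for N-bridges.}
Take $m=0$, drop the nonnegativity conditions from the definitions of $R_j$ and $Q_j$, and discard $Q'_j$ and $V'_j$. The recurrences~\eqref{eq:forward} and~\eqref{eq:backward} now hold with $\langle X\rangle_h=X\cap[0,k]$. The proof of Lemma~\ref{lem:raising} applies with walks in place of meanders. So $w$ is an N-bridge if and only if $\Delta_0\leq0\leq\Delta_n$ and $T_c\cap(V_c+\Delta_c)\neq\emptyset$.

Use the same initial states and the same three kinds of transitions, with this last condition as the matching condition and with heights in $\Z$. The only final configuration is the backward state $\{0\}$ at height $0$. The proof of Proposition~\ref{prop:automaton}(a) shows that N-bridges have one accepting run and other words have none. Storing the sign of the height in the state and its absolute value in the counter gives a counter automaton with threshold $L+1$. The grammar above applies to it.
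\end{proof}

\begin{remark}
Theorem~\ref{th:main} does not extend to arbitrary nondeterministic counter automata, even with two states. Given a set of steps in $\Z^2$, such an automaton can choose a coordinate at the start and check that this coordinate forms an excursion. The series of accepted words is a sum of two algebraic series, minus the series of excursions in the quarter plane. The latter fails to be D-finite for many step sets~\cite{BRS14}.
\end{remark}

\section{Random N-walks with general N-steps}\label{sec:asymptotics}

We now let the $p_s$ be positive reals with sum $1$, and draw the N-steps independently. Then $e_n$ is the probability of obtaining an N-excursion of length $n$.

Two cases need no further study. If all N-steps are singletons, the model is classical~\cite{BF02}. If $U$ has no positive element, or no negative element, then $e_n=(\sum_{s\ni0}p_s)^n$. We exclude both cases, so that $\delta^-<\delta^+$. Reversing a word and negating its N-steps preserves the property of being an N-excursion, and replaces $(\delta^-,\delta^+)$ by $(-\delta^+,-\delta^-)$. We may therefore assume $\delta^-<0$.

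Let $g$ be as in Section~\ref{sec:gapless}. Let $d$ be the gcd of all differences between elements of $U$, so that $d$ divides $g$. Fix $h_0\in U$, and let the \emph{period} $q$ be the least positive integer with $d\mid qh_0$. A walk of length $n$ with steps in $U$ ends at a height congruent to $nh_0$ modulo $d$, so $e_n=0$ unless $q\mid n$. Finally, put
\[
\nu^+=\PP\Bigl(\sum_{i\leq j}\max s_i\geq0\text{ for all }j\geq1\Bigr),\qquad
\nu^-=\PP\Bigl(\sum_{i\leq j}\min s_i\leq0\text{ for all }j\geq1\Bigr).
\]
These survival probabilities are positive when $\delta^+>0$ and when $\delta^-<0$, respectively.

\begin{theorem}\label{th:asymptotics}
Under the assumptions above, the following estimates hold as $n\to\infty$ through the multiples of $q$.
\begin{enumerate}
\item[(a)] If $\delta^+>0$, then $e_n=\frac dg\,\nu^-\nu^++\bigO(\theta^n)$ for some $\theta<1$.
\item[(b)] If $\delta^+=0$, then
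\[
e_n\sim\frac dg\,\frac{\nu^-\kappa}{\sqrt{\pi n}},\qquad\text{where}\quad
\kappa=\exp\sum_{j\geq1}\frac{\PP(F_j\geq0)-1/2}{j}.
\]
\item[(c)] If $\delta^+<0$, let $\rho=\min_{u>0}\varphi^+(u)<1$, and let $r$ be the gcd of the differences $\max s-\max s'$ for $s,s'\in S$. Then
\[
e_n\sim C_{n\bmod r}\,\rho^nn^{-3/2},
\]
where the constant is positive and depends only on the class of $n$ modulo $r$.
\end{enumerate}
\end{theorem}

\begin{example}
By~\eqref{eq:BF}, $\nu^\pm=\lim_{t\to1^-}\prod_i(1-u_i^\pm(t))$. For Dyck N-steps in case (a), $d=g=2$, and the limit of $e_{2n}$ is
\[
\frac{1-2p_{\{1\}}}{1-p_{\{1\}}}\cdot\frac{1-2p_{\{-1\}}}{1-p_{\{-1\}}}.
\]
For uniform Motzkin N-steps, $d=g=1$ and $\nu^\pm=3/4$, so $e_n\to9/16$. Both values agree with~\cite{PLW19}.

Now take the uniform distribution on the $31$ nonempty subsets of $[-2,2]$. Then $d=g=1$ and $31\varphi^\pm(u)=u^{-2}+2u^{-1}+4+8u+16u^2$. The small roots at $t=1$ are $1/4$ and $(\sqrt{33}-7)/8$. Hence
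\[
e_n\to\Bigl(\frac{3(15-\sqrt{33})}{32}\Bigr)^2\approx0.7529.
\]
\end{example}

\subsection{Two lemmas}

The first lemma says that a window fills up once the forward ceiling stays high long enough. Let $\Gamma\subset\N$ be the additive monoid generated by the elements of the sets $s^\downarrow$. Their gcd is $g$, so by Schur's theorem there is $f\geq1$ such that $\Gamma$ contains every multiple of $g$ that is at least $f$.

\begin{lemma}\label{lem:saturation}
Let $s_1\cdots s_j$ be an N-meander, and let $0\leq i\leq j$ and $\ell\geq0$. Assume that each N-step occurs at least $\ell$ times in $s_{i+1}\cdots s_j$, and that $F_{i+1},\dots,F_j\geq\ell$. Then
\[
(F_j-R_j)\cap[0,\ell]=\Gamma\cap[0,\ell].
\]
\end{lemma}

\begin{proof}
The inclusion $F_j-R_j\subset\Gamma$ is clear. An element $\gamma\leq\ell$ of $\Gamma$ is a sum of at most $\ell$ positive terms $\max s-h$ with $h\in s$. For each term, choose the step $h$ at a separate occurrence of $s$ in $s_{i+1}\cdots s_j$. Choose the maximal step everywhere else. This walk follows the forward ceiling until time $i$, and is at most $\gamma$ below it afterwards. It is therefore a meander, and it ends at $F_j-\gamma$.
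\end{proof}

For each $\ell$, fix a word $z_\ell$ in which every N-step occurs $\ell$ times. A word \emph{avoids} $z$ if $z$ is not a block of consecutive letters in it. Cutting a random word into disjoint blocks shows that, for nonempty $z$,
\begin{equation}\label{eq:avoid}
\PP(s_1\cdots s_n\text{ avoids }z)\leq(1-p(z))^{\lfloor n/|z|\rfloor}.
\end{equation}

The second lemma collects known estimates for centered walks, in a form that allows periodicity. Suppose that $\delta^+\leq0$. As $U$ has a positive element, $\max s$ takes both signs, so the integer $r$ of Theorem~\ref{th:asymptotics}(c) is well defined and positive. Let $\mathcal A$ be the space of real series $a(t)=\sum_na_nt^n$ such that $(n+1)^{3/2}a_n$ converges along each residue class modulo $r$. It is complete for the norm $\|a\|=\sup_n(n+1)^{3/2}|a_n|$.

Splitting a convolution at $n/2$ gives $\|ab\|\leq C\|a\|\|b\|$ for an absolute constant $C$. Dominated convergence in each half shows that $ab\in\mathcal A$. So $\mathcal A$ is closed under products and exponentials. Also, $\|t^\ell a\|\leq(\ell+1)^{3/2}\|a\|$.

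\begin{lemma}\label{lem:centered}
Assume $\delta^+=0$, and for $j\geq0$ put
\[
G_j(t)=\sum_{n\geq0}\PP(F_1,\dots,F_n\geq0,\ F_n=j)\,t^n.
\]
Then $G_j\in\mathcal A$, and $\|G_j\|=\bigO(u^{-j})$ for each fixed $u\in(0,1)$. Moreover, $n^{3/2}[t^n]G_0$ has a positive limit along the multiples of $r$.
\end{lemma}

\begin{proof}
Put $\Lambda_j(t)=\sum_{n\geq1}\PP(F_n=j)\,t^n/n$. The Spitzer--Baxter identity~\cite[Chapter~XVIII]{Fe71} reads
\begin{equation}\label{eq:spitzer}
\sum_{j\geq0}G_j(t)u^j=\exp\sum_{j\geq0}\Lambda_j(t)u^j.
\end{equation}
Let $\sigma^2>0$ be the variance of $\max s$. The local limit theorem~\cite[\S49]{GK54} states that
\[
\sqrt n\,\PP(F_n=j)=\frac{r}{\sigma\sqrt{2\pi}}\,e^{-j^2/(2n\sigma^2)}+o(1),
\]
uniformly over $j\equiv n\max s\pmod r$. For other $j$ the probability is zero. Hence the $\Lambda_j$ belong to $\mathcal A$ and have bounded norms.

By~\eqref{eq:spitzer}, $G_j$ is $\exp(\Lambda_0)$ times a polynomial in $\Lambda_1,\dots,\Lambda_j$, so $G_j\in\mathcal A$. For fixed $u\in(0,1)$, the right side of~\eqref{eq:spitzer} belongs to $\mathcal A$ and dominates $u^jG_j$ coefficientwise. This gives the norm bound. The last claim holds because $G_0=\exp(\Lambda_0)$ dominates $\Lambda_0$.
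\end{proof}

\subsection{Proof of Theorem~\ref{th:asymptotics}}

\begin{proof}[Proof of (a) and (b)]
The backward ceiling is taken with $m=0$. Call a sequence \emph{negligible} if it is $\bigO(\theta^n)$ for some $\theta<1$ in case (a), and if it is $\bigO(n^{-3/2})$ in case (b). Sums and convolutions of negligible sequences are negligible. For each fixed $\ell$,
\begin{equation}\label{eq:low}
\PP(F_1,\dots,F_n\geq0,\ F_n<\ell)\quad\text{is negligible.}
\end{equation}
This follows from Hoeffding's inequality in case (a), and from Lemma~\ref{lem:centered} in case (b).

\smallskip
\emph{Step 1: reduction to admissible N-walks.}
Put $\ell=f+W$. Let $w$ be admissible but not an N-excursion. We claim that there are times $i\leq j$ such that
\begin{equation}\label{eq:bad}
F_i<\ell,\qquad s_{i+1}\cdots s_j\text{ avoids }z_\ell,\qquad B_i<\ell+W(j-i).
\end{equation}
If $F_n<f$, take $i=j=n$. Otherwise $\Delta_0\leq0<f\leq\Delta_n$, and we let $j$ be the first time with $\Delta_j\geq f$. Then $\Delta_j<\ell$, and $\Delta_j\equiv F_n\equiv0\pmod g$, so $\Delta_j\in\Gamma\cap[0,\ell]$. Let $i\leq j$ be maximal with $F_i<\ell$; it exists because $F_0=0$.

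If $s_{i+1}\cdots s_j$ contained $z_\ell$, then Lemma~\ref{lem:saturation} would give $B_j=F_j-\Delta_j\in R_j$. Following the backward ceiling from there would complete a compatible excursion. So this word avoids $z_\ell$. Finally, $B_i=F_i-\Delta_i\leq F_i-\Delta_j+W(j-i)$, which proves~\eqref{eq:bad}.

Fix $i$, and put $N=n-i$ and $\eta=|\delta^-|/(2W)$. If $j-i>\eta N$, then the first $\lfloor\eta N\rfloor$ letters after time $i$ avoid $z_\ell$. Otherwise $B_i<\ell+|\delta^-|N/2$, although $B_i$ is a sum of $N$ independent bounded variables of mean $|\delta^-|$. By~\eqref{eq:avoid} and Hoeffding's inequality, both events have probability exponentially small in $N$. They are independent of $s_1\cdots s_i$, to which~\eqref{eq:low} applies. Summing over $i$, we find that $[t^n]\widehat E(t)-e_n$ is nonnegative and bounded by a convolution of negligible sequences.

\smallskip
\emph{Step 2: the coefficients of $\widehat E$.}
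We use~\eqref{eq:inclusion}. Just before the last letter of a word of $\mathcal P^+$, the forward ceiling lies in $[0,L-1]$. So the coefficients of $P^+_\omega$ are negligible by~\eqref{eq:low}. The minima of a word of $\mathcal P^-$ have a positive sum, and $\delta^-<0$. So the coefficients of $P^-_\omega$ are exponentially small.

Suppose that $\omega^g=1$ and $\omega^d\neq1$. The map $h\mapsto\omega^h$ is constant on each N-step but not on $U$. Hence $|\varphi^+(\omega)|<1$, and the term of~\eqref{eq:inclusion} indexed by $\omega$ has negligible coefficients.

If $\omega^d=1$, then $\omega^{\max s}=\omega^{h_0}$ for all $s$. The term indexed by $\omega$ is then the term indexed by $1$, evaluated at $\omega^{h_0}t$. For $q\mid n$, these $d$ terms have the same $n$th coefficient.

Since $P^-_1(1)=1-\nu^-$, we can write $1-P^-_1(t)=\nu^-+(1-t)J(t)$, where $J$ has radius of convergence larger than $1$. The term indexed by $1$ is thus
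\[
\nu^-\,\frac{1-P^+_1(t)}{1-t}+(1-P^+_1(t))\,J(t).
\]
The second summand has negligible coefficients. The $n$th coefficient of the first is $\nu^-\mu_n$, where $\mu_n=\PP(F_1,\dots,F_n\geq0)$. Together with Step 1, this gives
\[
e_n=\frac dg\,\nu^-\mu_n+\text{a negligible term}\qquad(q\mid n).
\]

In case (a), $\mu_n-\nu^+=\sum_{i>n}[t^i]P^+_1$ is exponentially small. In case (b), identity~\eqref{eq:spitzer} at $u=1$ becomes
\[
\sum_{n\geq0}\mu_nt^n=(1-t)^{-1/2}\exp\sum_{j\geq1}\frac{\PP(F_j\geq0)-1/2}{j}\,t^j.
\]
By the Berry--Esseen bound $\PP(F_j\geq0)-1/2=\bigO(j^{-1/2})$, the last sum converges absolutely at $t=1$. As $\mu_n$ is monotone, Karamata's Tauberian theorem~\cite[Section~XIII.5]{Fe71} gives $\mu_n\sim\kappa/\sqrt{\pi n}$.
\end{proof}

\begin{proof}[Proof of (c)]
The function $x\mapsto\varphi^+(e^x)$ is strictly convex, has derivative $\delta^+<0$ at $0$, and tends to infinity with $x$. So $\varphi^+$ attains its minimum $\rho<1$ at a unique point $\tau>1$. The weights $\tilde p_s=p_s\tau^{\max s}/\rho$ form a probability distribution under which $\max s$ is centered. We apply Lemma~\ref{lem:centered} to this distribution, and $G_j$ refers to it from now on.

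Let $E_\ell(t)$ be the series of N-excursions with $\maxp(w)=\ell$, for the weights $\tilde p_s$. Then
\begin{equation}\label{eq:tilt}
E(t/\rho)=\sum_{\ell\geq0}\tau^{-\ell}E_\ell(t).
\end{equation}

\emph{Step 1: each $E_\ell$ belongs to $\mathcal A$.}
Choose an N-step $s_+$ with $\max s_+>0$, and put $z=s_+^Nz_\ell$ with $N=\ell+L|z_\ell|+1$. We use windows of size $\ell$. For every N-meander $w'$, the word $w'z$ is an N-meander, and by Lemma~\ref{lem:saturation} its last window is $\Gamma\cap[0,\ell]$.

The words counted by $E_\ell$ that avoid $z$ contribute a series $E^0_\ell$ with exponentially small coefficients, by~\eqref{eq:avoid}. Every other word factors uniquely as $w=w'zw''$, where $z$ occurs in $zw''$ only as a prefix. The condition $F_{|w|}=\ell$ fixes the value of $\maxp(w')$ in terms of $w''$. Call this value $j(w'')$; it is at most $\ell+L|zw''|$.

Given such a word $w''$, let $w'$ be any N-meander with $\maxp(w')=j(w'')$. By~\eqref{eq:forward}, the last window of $w'zw''$ does not depend on $w'$. The word is an N-excursion exactly when this window contains $\ell$. Hence there is a set $\mathcal W$ of words avoiding $z$ such that
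\[
E_\ell(t)=E^0_\ell(t)+\sum_{w''\in\mathcal W}\tilde p(zw'')\,t^{|zw''|}\,G_{j(w'')}(t).
\]
By~\eqref{eq:avoid}, the words of length $i$ in $\mathcal W$ have total weight $\bigO(\theta^i)$ for some $\theta<1$. The norms of their terms therefore sum to $\bigO((i+1)^{3/2}\theta^iu^{-Li})$, for any fixed $u\in(0,1)$. If we choose $u^L>\theta$, the sum converges absolutely in $\mathcal A$.

\smallskip
\emph{Step 2: the limits exist.}
Since $G_\ell$ dominates $E_\ell$ coefficientwise, $\|E_\ell\|=\bigO(u^{-\ell})$ for any fixed $u\in(1/\tau,1)$. So~\eqref{eq:tilt} converges absolutely in $\mathcal A$. This means that $n^{3/2}\rho^{-n}e_n$ has a finite limit along each residue class modulo $r$.

\smallskip
\emph{Step 3: the limits are positive.}
Let $j$ be a multiple of $q$. The differences $h-h_0$, for $h\in U$, generate $d\Z$, which contains $jh_0$. So there are integers $(x_h)_{h\in U}$ with $\sum_hx_h(h-h_0)=-jh_0$. Adjusting $x_{h_0}$, we obtain $\sum_hx_h=j$ and $\sum_hhx_h=0$.

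As $U$ has elements of both signs, there are positive integers $(y_h)_{h\in U}$ with $\sum_hhy_h=0$. For a large integer $\lambda$, all the numbers $x_h+\lambda ry_h$ are nonnegative. Listing the steps in decreasing order with these multiplicities gives an excursion of some length $n_0\equiv j\pmod r$. Thus $e_{n_0}>0$.

A concatenation of N-excursions is an N-excursion, and the words counted by $G_0$ are N-excursions. Hence, for $n\geq n_0$ with $n\equiv j\pmod r$,
\[
e_n\geq e_{n_0}e_{n-n_0}\geq e_{n_0}\,\rho^{\,n-n_0}\,[t^{n-n_0}]G_0(t).
\]
The last claim of Lemma~\ref{lem:centered} shows that the limit along this class is positive.
\end{proof}

\section{Conclusion}

Cutting an N-walk where its two ceilings cross reduces a problem with two catalytic variables to a problem with one. This yields algebraic generating functions for N-excursions and N-meanders, and unambiguous grammars for N-excursions and N-bridges, on every finite N-step set. The same two ceilings govern the probability that a random N-walk is an N-excursion.

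The construction is effective, but the automaton has $2^{\bigO(W^2)}$ states and we have not tried to make it small. It would be useful to know which of the kernels~\eqref{eq:kernels} are really needed for a given N-step set, and hence the exact degree of $E(t)$. For networks, the next case to consider is that of several protocols, where a stack replaces the counter.

\end{document}
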